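# Canonical bases for affine Hecke algebras of types B and C with arbitrary eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varagnolo and Vasserot proved the Enomoto–Kashiwara conjectures for modules on which the lattice generators have no eigenvalue $\pm1$. We remove this hypothesis. Two new phenomena appear: the strings of the crystal can fork, and for special parameters the Grothendieck group is a multiplicity-free sum of highest weight modules indexed by a Weyl group orbit. We also prove a Weyl–Kac type formula for the number of simple modules with a given central character.

## 1. Introduction

### 1.1. Previous results

Let $\Bbbk$ be algebraically closed of characteristic $0$. Let $H_m$ be the affine Hecke algebra of [VV, A.1], with lattice generators $X_1,\dots,X_m$ and parameters $p,q_0,q_1\in\Bbbk^\times$, where $p^2\ne1$. Type B is the case $q_0=q_1$. Let $I\subset\Bbbk^\times$ be stable under inversion and multiplication by $p^2$. We study finite-dimensional modules on which all eigenvalues of the $X_l$ lie in $I$.

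Enomoto and Kashiwara [EK] conjectured that, **if $\pm1\notin I$**, the simple modules and their branching rules are described by the canonical basis of an irreducible module ${}^\theta V(\lambda)$. Enomoto [En] constructed this basis for $\lambda=0$. Varagnolo and Vasserot proved the conjecture [VV, Theorems 8.31, 10.19 and Appendix]. To my knowledge this is still the strongest theorem of its kind. The following is known when $\pm1$ is allowed.

- Graded versions of $H_m$ exist [PW, AP, Pr], and Sauter [Sa] computed a general class of Ext-algebras of this kind.
- Kato [Kat] classified the simple modules under restrictions on the parameters that exclude small roots of unity.
- For real parameters, under nondegeneracy conditions, the formal characters of simple modules are linearly independent [BC, AO, Mac], following [EM].
- For $p$-adic classical groups, the highest derivative at a self-dual cuspidal representation (the analogue of the eigenvalue $\pm1$) is isotypic. Atobe and Mínguez [AM] work around this derivative by introducing others.

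### 1.2. Notation

We work with any loop-free framed quiver with involution. This consists of a set $I$ with an involution $\theta$, integers $h_{ij}=h_{\theta j,\theta i}\ge0$ for $i\ne j$, and integers $\lambda_i\ge0$. Let $I_0$ be the set of fixed vertices. The *Hecke data* are
$$\theta i=i^{-1},\qquad h_{ij}=\delta_{j,p^2i},\qquad \lambda_i=\delta_{i,-q_0}+\delta_{i,q_1}.$$

Put $h_{ii}=-1$, $i\cdot j=-h_{ij}-h_{ji}$ and $\ell_i=\lambda_i-\delta_{i,\theta i}$. Let $Q=\mathbb Z[I/\theta]$, with basis $\alpha_i=\alpha_{\theta i}$ and positive cone $Q^+$. Set
$$(\alpha_i,\alpha_j)=(i+\theta i)\cdot j,\qquad d_i(\nu)=\ell_i+\ell_{\theta i}-(\alpha_i,\nu).$$
When $(\alpha_i,\alpha_i)>0$, define an integer and an affine reflection of $Q$ by
$$u_i(\nu)=1+\frac{2d_i(\nu)}{(\alpha_i,\alpha_i)},\qquad r_i\nu=\nu+u_i(\nu)\alpha_i .$$
For $i\in I_0$ we have $u_i(\sum_l\alpha_{j_l})=\lambda_i-\sum_l i\cdot j_l$.

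An *EK-module* is a $Q$-graded $\mathbb Q(v)$-vector space with operators $f_i,e_i$ of degrees $\alpha_i,-\alpha_i$. Each of the two families satisfies the quantum Serre relations for $(i\cdot j)$, and
$$e_if_j=v^{-i\cdot j}f_je_i+\delta_{ij}+\delta_{\theta i,j}\,t_i, \tag{1}$$
where $t_i=v^{d_i(\nu)}$ in weight $\nu$. A vector is *singular* if all $e_i$ kill it. Let $V(\mu)$ be the irreducible EK-module generated by a singular vector $\phi_\mu$ of weight $\mu$. If $I_0=\emptyset$, then $V(0)={}^\theta V(\lambda)$.

Let $x\in\ker e_i$ have weight $\nu$. If $i\notin I_0$, put $\kappa_k=v^{-k}[k+1]$ and $g_k=[k]!$, with the usual symmetric quantum integers. If $i\in I_0$, put $u=u_i(\nu)$ and
$$\kappa_k=v^{-k}[k+1]\,(1+v^{2(u-1-k)}),\qquad g_k=[k]!\prod_{\max(u,0)<r\le k}(v^{r-u}+v^{u-r}).$$
Induction using (1) gives
$$e_if_i^{k+1}x=\kappa_kf_i^kx. \tag{2}$$
Since $\kappa_k\neq0$, a module on which $e_i$ is locally nilpotent equals $\bigoplus_kf_i^k\ker e_i$, and $f_i$ is injective on it. Put $f_i^{\{k\}}x=f_i^kx/g_k$. Define linear operators $\tilde f_i,\tilde e_i$ by $f_i^{\{k\}}x\mapsto f_i^{\{k\pm1\}}x$, with $f_i^{\{-1\}}x=0$.

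Section 2 defines graded algebras $R_\nu$ for $\nu\in Q^+$, with simple modules $L_b$ ($b\in B_\nu$) and projective covers $P_b$. It also defines $i$-restriction $E_i$ and $i$-induction $\bar F_i$. For the Hecke data, the $L_b$ are the simple $H_m$-modules with central character $\nu$, and these are the usual functors.

Let $\mathcal A=\mathbb Z[v^{\pm1}]$, and let $\mathcal O\subset\mathbb Q(v)$ be the local ring at $v=0$. Put
$$K_{\mathcal A}=\bigoplus\mathcal AP_b,\qquad K=\mathbb Q(v)\otimes K_{\mathcal A},\qquad \mathcal L=\bigoplus\mathcal OP_b,\qquad \varepsilon_i(b)=\max\{k:E_i^kL_b\ne0\}.$$

### 1.3. New results

**Theorem 1 (categorification).** The space $K$ is an EK-module. In terms of graded composition multiplicities,
$$f_iP_b=\sum_{b'}[E_iL_{b'}:L_b]\,P_{b'},\qquad e_iP_{b'}=\sum_b[\bar F_iL_b:L_{b'}]\,P_b. \tag{3}$$
If $\Omega$ is the orbit of $0$ under $\langle r_i:i\in I_0\rangle$, then
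$$K\cong\bigoplus_{\mu\in\Omega}V(\mu).$$
In particular, $K\cong V(0)$ if and only if $\lambda$ vanishes on $I_0$.

**Theorem 2 (branching rule and crystal).** Ignore grading shifts in (a).

(a) If $E_iL_{b'}\ne0$, its socle over the parabolic subalgebra is simple. Write $b\xrightarrow{i}b'$ if this socle is $L_b$. The head of $\bar F_iL_b$ is $\bigoplus_{b\xrightarrow{i}b'}L_{b'}$. For $b\in B_\nu$, the number of summands is
$$n_i(b)=\begin{cases}2&\text{if }i\in I_0\text{ and }u_i(\nu)+\varepsilon_i(b)=1,\\ 1&\text{otherwise.}\end{cases}$$

(b) The operators $\tilde e_i,\tilde f_i$ preserve $\mathcal L$. Modulo $v\mathcal L$,
$$\tilde f_iP_b\equiv\sum_{b\xrightarrow{i}b'}P_{b'},\qquad 
\tilde e_iP_{b'}\equiv\begin{cases}P_b/n_i(b)&\text{if }b\xrightarrow{i}b',\\0&\text{if }\varepsilon_i(b')=0.\end{cases}$$

**Theorem 3 (canonical basis).**

(a) The space $K$ has a symmetric form with $(\phi_0,\phi_0)=1$ for which $e_i$ and $f_i$ are adjoint, and a bar involution commuting with the $f_i$. We have $(P_b,P_{b'})\in\delta_{bb'}+v\mathcal O$ and
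$$\{\pm P_b\}=\{x\in K_{\mathcal A}:\ \bar x=x,\ (x,x)\in1+v\mathcal O\}.$$
The sign is determined by requiring all $(P_b,f_{i_1}\cdots f_{i_m}\phi_0)$ to be nonnegative for small $v>0$.

(b) Suppose that no two fixed vertices are adjacent. Then $\Omega$ consists of the weights $\sum_{i\in S}\lambda_i\alpha_i$, for finite $S\subset\{i\in I_0:\lambda_i>0\}$. The corresponding summands of $K$ are orthogonal and have bar-invariant singular generators $\phi_S$ with $(\phi_S,\phi_S)\in2^{|S|}+v\mathcal O$. The lattice $K_{\mathcal A}$ is generated under the divided powers $f_j^n/[n]!$ by the vectors
$$2^{-|J|}\sum_{S\subset J}\ \prod_{i\in S}\epsilon_if_i^{\{k_i-\lambda_i\}}\prod_{i\in I_0\setminus S}f_i^{\{k_i\}}\,\phi_S. \tag{4}$$
Here $(k_i)\in\mathbb N^{I_0}$ has finite support, $J=\{i:k_i\ge\lambda_i>0\}$, and $\epsilon\in\{\pm1\}^J$. If $\lambda$ vanishes on $I_0$, these vectors are $\prod_{i\in I_0}\frac{f_i^{k_i}}{[2][4]\cdots[2k_i]}\phi_0$.

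In case (b), the basis is therefore characterized inside $\bigoplus V(\mu)$ without reference to Hecke algebras or sheaves.

**Theorem 4 (number of simple modules).** Suppose that no two fixed vertices are adjacent and that $i\cdot\theta i\ge-1$ for all $i$. Let $\widetilde\Omega$ be the orbit of $0$ under all the $r_i$. For $\mu=r_{i_1}\cdots r_{i_n}0$, the sign $\operatorname{sgn}(\mu)=(-1)^{\#\{l:\,i_l\notin I_0\}}$ is well defined, and
$$\sum_\nu|B_\nu|\,z^\nu=\frac{1}{\Pi}\sum_{\mu\in\widetilde\Omega}\operatorname{sgn}(\mu)z^\mu,\qquad \Pi=\prod_{\gamma>0}(1-z^{\bar\gamma})^{\operatorname{mult}\gamma}.$$
The product runs over the positive roots of the Kac–Moody algebra with Cartan matrix $(i\cdot j)$, and $\bar\gamma$ is the image of $\gamma$ under $i\mapsto\alpha_i$.

**Scope.** Theorems 1, 2 and 3(a) apply to $H_m$ for all $q_0,q_1$, all $p^2\neq1$ and all central characters. Theorems 3(b) and 4 apply to all $q_0,q_1$ and all central characters when $p^4\ne1$. For $p^2=-1$ I claim them only under their stated hypotheses. Theorem 4 appears to be new even when $\pm1\notin I$. Section 6 also proves linear independence of formal characters whenever $p^4,q_0^2,q_1^2\neq1$, including at roots of unity.

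Section 2 adapts [VV] and [Sa]. The main new step is Proposition 11, which reduces each string at a fixed vertex to a one-vertex algebra.

## 2. The graded algebras

The group $W_m=\langle s_0,\dots,s_{m-1}\rangle$ of signed permutations acts on variables $x_l$ and on words $\mathbf i=i_1\cdots i_m$, with the conventions $x_{-l}=-x_l$ and $i_{-l}=\theta i_l$. The weight of $\mathbf i$ is $\sum\alpha_{i_l}$. Let $\mathrm{Pol}_\nu=\bigoplus\Bbbk[x_1,\dots,x_m]1_{\mathbf i}$, summed over the words of weight $\nu$.

For the roots of type $B_m$, written with signed indices, put
$$h_{x_l}(\mathbf i)=\ell_{i_l},\qquad h_{x_l-x_k}(\mathbf i)=h_{i_k,i_l}.$$
The simple roots are $\beta_0=x_1$ and $\beta_l=x_{l+1}-x_l$. Let $R_\nu\subset\operatorname{Frac}(\mathrm{Pol}_\nu)\rtimes W_m$ be generated by $\mathrm{Pol}_\nu$ and the elements $\tau_l$ defined by
$$1_{\mathbf i}\tau_l=1_{\mathbf i}\,\beta_l^{\,h_{\beta_l}(\mathbf i)}(s_l-\delta_{s_l\mathbf i,\mathbf i}).$$
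Set $\deg x_l=2$ and $\deg 1_{\mathbf i}\tau_l=h_{\beta_l}(\mathbf i)+h_{-\beta_l}(\mathbf i)$. Multiplying along a reduced expression of $w$ gives
$$1_{\mathbf i}\tau_w=1_{\mathbf i}\prod_{\beta>0,\ w^{-1}\beta<0}\beta^{\,h_\beta(\mathbf i)}\;w+\text{terms lower in the Bruhat order}. \tag{5}$$
Below, $\operatorname{Hom}$ includes maps of all degrees, and $v$ also denotes the grading shift.

**Proposition 5.**

(a) The algebra $R_\nu$ is graded, and the $\tau_w$ form a basis of it as a left and as a right $\mathrm{Pol}_\nu$-module.

(b) There is an anti-involution $\omega$ fixing the generators.

(c) The graded simple modules $L_b$ can be normalized so that each $\operatorname{gdim}1_{\mathbf i}L_b$ is invariant under $v\mapsto v^{-1}$. Then $\operatorname{gdim}\operatorname{Hom}(P_b,P_{b'})\in\delta_{bb'}+v\mathbb N[[v]]$.

*Proof.* Take a complex symplectic space $\mathsf V=\bigoplus\mathsf V_i$ of dimension vector $\sum_l(i_l+\theta i_l)$, with $\mathsf V_i\perp\mathsf V_j$ unless $j=\theta i$. Its graded automorphism group $G$ is a product of general linear and symplectic groups. Put
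$$Y=\bigoplus_i\mathsf V_i^{\oplus\lambda_i}\ \oplus\bigoplus_{\{i,j\},\ j\ne\theta i}(\mathsf V_i\wedge\mathsf V_j)^{\oplus h_{\theta i,j}},$$
where $i=j$ is allowed in the second sum.

A homogeneous symplectic basis $(a_{\pm l})$ with $a_l\in\mathsf V_{i_l}$ determines a maximal torus $T$, with weights $\pm x_l$. It also determines an isotropic flag $\mathsf F=(\langle a_m\rangle\subset\langle a_m,a_{m-1}\rangle\subset\cdots)$ of type $\mathbf i$. The sum $Y_{\mathsf F}$ of the positive weight spaces of $Y$ depends only on $\mathsf F$. By construction $Y^T=0$, and $h_\beta(\mathbf i)$ is the multiplicity of $\beta$ in $Y$ minus the number of roots of $G$ among $\beta,2\beta$.

Let $X_{\mathbf i}$ be the smooth variety of pairs $(\mathsf F,y)$ with $\mathsf F$ of type $\mathbf i$ and $y\in Y_{\mathsf F}$. Let $\mathcal S_{\mathbf i}$ be the direct image of $\Bbbk[\dim X_{\mathbf i}]$ under the proper map to $Y$. Put $X=\bigsqcup X_{\mathbf i}$, $\mathcal S=\bigoplus\mathcal S_{\mathbf i}$ and $Z=X\times_YX$. Then $\operatorname{Ext}^*_G(\mathcal S,\mathcal S)$ is the convolution algebra $H^G_*(Z)$ [CG, §8.6], which acts on $H_G^*(X)=\mathrm{Pol}_\nu$.

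The pairs of flags in relative position $w$ whose first member has type $\mathbf i$ form one $G$-orbit. Its stabilizer is an extension of $T$ by a unipotent group, and $Z$ is a vector bundle over this orbit. Hence $H^G_*(Z)$ has one free $\Bbbk[x]$-generator for each $(\mathbf i,w)$. Its Ext-degree is $\dim X_{\mathbf i}+\dim X_{w^{-1}\mathbf i}$ minus twice the dimension of the stratum, which equals
$$\sum_{\beta>0,\ w^{-1}\beta<0}\big(h_\beta(\mathbf i)+h_{-\beta}(\mathbf i)\big)=\deg1_{\mathbf i}\tau_w.$$
Since $Z^T=X^T\times X^T$, localization shows that the action on $\mathrm{Pol}_\nu$ is faithful [VV, proof of Proposition 3.1].

Consider the class of the closure of the stratum $(\mathbf i,s_l)$. If $s_l\mathbf i\neq\mathbf i$, it acts by $s_l$ followed by multiplication by the Euler class of $Y_{\mathsf F}/(Y_{\mathsf F}\cap Y_{\mathsf F'})$. This is $1_{\mathbf i}\tau_l$. If $s_l\mathbf i=\mathbf i$, the operator $s_l$ is replaced by integration over $\mathbb P^1$, and we obtain a nonzero multiple of $1_{\mathbf i}\tau_l$.

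Thus $R_\nu\subset H_*^G(Z)$. The $\tau_w$ are independent by (5), so comparison of graded dimensions gives equality. Exchanging the two factors of $Z$ gives $\omega$. This proves (a) and (b).

By the decomposition theorem and relative hard Lefschetz, $\mathcal S_{\mathbf i}=\bigoplus_bIC_b\otimes1_{\mathbf i}L_b$, where the $IC_b$ are distinct simple perverse sheaves and the multiplicity spaces have symmetric graded dimensions. Ext groups between the $IC_b$ vanish in negative degrees and are $\delta_{bb'}\Bbbk$ in degree $0$. So the semisimple quotient of $R_\nu$ is $\bigoplus\operatorname{End}_\Bbbk L_b$, and (c) follows. ∎

Decomposing the regular module and using (c) gives:
$$\operatorname{gdim}R_\nu\ \text{ and }\ \sum_b(\operatorname{gdim}L_b)^2\ \text{ have the same lowest term.} \tag{6}$$

Let $1_{*i}$ be the sum of the idempotents of words ending in $i$. For an $R_\nu$-module $M$, with $\nu$ of height $m$, put
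$$E_iM=1_{*i}M,\qquad F_iM=R_{\nu+\alpha_i}1_{*i}\otimes_{R_\nu}M,\qquad \bar F_iM=F_iM/(F_iM)x_{m+1}.$$
Socles of $E_iM$ are taken over $R_{\nu-\alpha_i}[x_m]$. Otherwise we regard $E_iM$ as an $R_{\nu-\alpha_i}$-module, so that $F_i$ is left adjoint to $E_i$. All three functors are exact, and $[F_iM]=(1-v^2)^{-1}[\bar F_iM]$.

**Proposition 6.** For the Hecke data, finite-dimensional $H_m$-modules with generalized central character $\nu$ are the same as finite-dimensional $R_\nu$-modules on which the $x_l$ are nilpotent. This identification respects parabolic induction and restriction.

*Proof.* By [VV, A.3], $H_m$ is the subalgebra of $\Bbbk(X_1,\dots,X_m)\rtimes W_m$ generated by the $X_l^{\pm1}$ and
$$T_l-p=\frac{pX_l-p^{-1}X_{l+1}}{X_l-X_{l+1}}(s_l-1),\qquad T_0-q_0=\frac{(X_1+q_0)(X_1-q_1)}{q_1(X_1^2-1)}(s_0-1).$$
This is the usual polynomial representation, which is faithful for all parameters.

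Complete at $\nu$. The substitution $X_l1_{\mathbf i}=i_le^{x_l}1_{\mathbf i}$ identifies the completed lattice algebra $W_m$-equivariantly with $\bigoplus\Bbbk[[x]]1_{\mathbf i}$. On $1_{\mathbf i}$, the displayed fraction in front of $s_l-1$ is a unit times $\beta_l^{h_{\beta_l}(\mathbf i)}$. The exponent is nonnegative if $s_l\mathbf i\ne\mathbf i$. So the completions of $H_m$ and $R_\nu$ coincide, as do those of their parabolic subalgebras. ∎

The simple objects here are modules over the finite-dimensional graded algebra $R_\nu/(\mathrm{Pol}_\nu^{W_m})_{>0}R_\nu$. They are therefore the $L_b$ with the grading forgotten.

**Lemma 7 (Mackey filtration).** Put $y=x_{m+1}$ and $\rho=\tau_m\cdots\tau_1\tau_0\tau_1\cdots\tau_m$. Then $E_iF_jM$ has a filtration whose layers, from the bottom, are
$$\delta_{ij}M[y],\qquad v^{-i\cdot j}F_jE_iM,\qquad \delta_{\theta i,j}\,v^{d_i(\nu)}M[y].$$
The top layer is spanned by the $\rho y^n\otimes M$. The left and right actions of $y$ agree on the bottom layer and are opposite on the top layer.

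*Proof.* The double cosets of $W_m$ in $W_{m+1}$ are those of $1$, of $s_m$ (when $m>0$), and of the sign change $\sigma$ of $y$. Filter the bimodule $1_{*i}R1_{*j}$ accordingly, using (5) and Proposition 5(a).

The first layer is $\delta_{ij}R_\nu[y]$. Comparing bases, the map $a\otimes a'\mapsto a\tau_ma'$ identifies the bimodule defining $F_jE_i$ with the second layer. The third layer is $\delta_{\theta i,j}\rho R_\nu[y]$. By (5), the coefficient of $\sigma$ in $\rho$ is $W_m$-invariant. So in the third layer $\rho$ commutes with $R_\nu$ and anticommutes with $y$. All layers are projective right $R_\nu$-modules, so we may tensor with $M$. ∎

On $K_{\mathcal A}$, define $f_i[P]=[F_iP]$ and $e_i[P]=[E_iP/x_mE_iP]=(1-v^2)[E_iP]$. Lemma 7 gives (1). Put
$$\langle P,M\rangle=\operatorname{gdim}(P^\omega\otimes_{R_\nu}M),\qquad (P,P')=(1-v^2)^m\langle P,P'\rangle.$$
The second form is symmetric and makes $e_i,f_i$ adjoint. It is $\mathbb Q(v)$-valued because $R_\nu$ is finite over the central subalgebra $\Bbbk[x]^{W_m}$.

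Using $\omega$, define the dualities $M^\flat=\operatorname{Hom}_\Bbbk(M,\Bbbk)$ and $\bar P=\operatorname{Hom}(P,R_\nu)$. The second commutes with $F_i$. Write $L_b^\flat=L_{b^*}$. Then
$$\bar P_b=P_{b^*},\qquad \langle P_b,L_{b'}\rangle=\delta_{b^*b'},\qquad (P_b,P_{b'})\in\delta_{b^*b'}+v\mathcal O. \tag{7}$$
Associativity of tensor products gives $\langle f_iP,M\rangle=\langle P,E_iM\rangle$ and $\langle e_iP,M\rangle=\langle P,\bar F_iM\rangle$. Thus (3) holds as soon as $b^*=b$ for all $b$.

Let $\mathbf f$ be the algebra generated by the $f_i$ subject to the Serre relations. The subalgebras generated without $\tau_0$ are KLR algebras. Their Grothendieck groups of projectives form the divided power $\mathcal A$-form of $\mathbf f$ ([KL]; see [VV, Theorem 7.7(a)]). So the $f_i$ satisfy the Serre relations on $K$, and their divided powers preserve $K_{\mathcal A}$. The form is nondegenerate by (7), so the $e_i$ satisfy the Serre relations too. Hence $K$ is an EK-module.

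## 3. Two lemmas on EK-modules

By [Lu, §1.2 and §33.1], $\mathbf f$ has $Q$-graded character $1/\Pi$. It has a nondegenerate symmetric form, invariant under word reversal, for which the adjoints of left and right multiplication by $f_i$ are the skew derivations $\partial_i$ and $\partial_i^*$. These sum over all deletions of one letter $f_i$, with a factor $v^{-i\cdot j}$ for each letter $f_j$ to its left, respectively right. For a word $x$ of degree $\gamma\in\mathbb N[I]$, relation (1) gives
$$e_ix=v^{-i\cdot\gamma}xe_i+\partial_i(x)+v^{-i\cdot(\gamma-\theta i)}\partial^*_{\theta i}(x)\,t_i. \tag{8}$$

The derivations kill the Serre elements, so (8) defines operators $e_i$ on the free module $M(\mu)=\mathbf f\phi_\mu$. Relation (1) is preserved by the anti-automorphism exchanging $e_i$ and $f_i$ and fixing $t_i$. Hence the Serre elements in the $e_i$ commute with each $f_j$ up to a scalar, and so vanish on $M(\mu)$. Thus $M(\mu)$ is an EK-module, and $V(\mu)$ is its unique irreducible quotient.

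Let $c:Q\to\mathbb Z$ be the quadratic function with $c(0)=0$ and $c(\nu+\alpha_i)-c(\nu)=d_i(\nu)$. When $u_i$ is defined,
$$c(\nu+n\alpha_i)-c(\nu)=\tfrac12(\alpha_i,\alpha_i)\,n\,(u_i(\nu)-n). \tag{9}$$
In particular $c$ is invariant under the $r_i$.

**Lemma 8.** The series $\Pi\cdot\operatorname{ch}V(\mu)$ is supported on $\{\nu\in\mu+Q^+:c(\nu)=c(\mu)\}$.

*Proof.* We adapt the quantum Casimir operator [Lu, §6.1]. Let $x\mapsto x^+$ be the algebra homomorphism $f_i\mapsto e_i$. Put
$$C=\sum_\gamma a_\gamma\sum_xx\,(x^\vee)^+,\qquad a_\gamma=(-v)^{|\gamma|}v^{-\gamma\cdot\gamma/2},$$
where $x,x^\vee$ run over dual bases of $\mathbf f_\gamma$. Note that $a_{\gamma+i}=-v^{-i\cdot\gamma}a_\gamma$.

Expand $e_iC$ by (8). By adjointness, the contributions of the first two terms cancel, and the third gives
$$e_iC=\sum_\gamma a_{\gamma+\theta i}\,v^{-i\cdot\gamma}\sum_xx\,t_i\,(x^\vee)^+e_{\theta i}=-t_iCe_{\theta i}.$$
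The anti-automorphism fixes $C$, so $Cf_i=-f_{\theta i}Ct_i$ and $C^2f_i=f_iC^2t_i^2$. Thus $C^2$ acts on $M(\mu)_\nu$ by $v^{2c(\nu)-2c(\mu)}$. It acts by $1$ on any singular vector of a subquotient. So every composition factor $V(\nu)$ of $M(\mu)$ has $c(\nu)=c(\mu)$. Invert the unitriangular matrix of multiplicities and use $\operatorname{ch}M(\nu)=z^\nu/\Pi$. ∎

**Lemma 9.** Suppose $I=I_0$. Fix $i$, and put $\eta_\mu(\nu)=\dim(V(\mu)_\nu\cap\ker e_i)$. Then $\eta_{r_i\mu}(r_i\nu)=\eta_\mu(\nu)$.

*Proof.* We use a version of twisted localization [Mat]. All $i\cdot j$ are now even. Put $M=V(\mu)$, $f=f_i$ and $M^0=\ker e_i$. Then $M=\mathbb Q(v)[f]\otimes M^0$ embeds in $\tilde M=\mathbb Q(v)[f^{\pm1}]\otimes M^0$. Consider the graded algebra
$$\mathcal D=\bigoplus_n\mathcal D_n,\qquad \mathcal D_n=\{g\in\operatorname{End}\tilde M:gf=v^{2n}fg\}.$$

Each generator, viewed as a map $M\to\tilde M$, is a finite sum of eigenvectors of $g\mapsto f^{-1}gf$. For $t_j$ the eigenvalue is $v^{-2i\cdot j}$. For $e_j$ with $j\ne i$ it is $v^{-i\cdot j}$. For $e_i$ the eigenvalues lie in $\{1,v^{-2},v^{-4}\}$, by (1). For $f_j$ with $j\neq i$ they lie in $\{v^{i\cdot j},v^{i\cdot j+2},\dots,v^{-i\cdot j}\}$, by the Serre relation. So every generator extends to an element of $\mathcal D$. An element of $\mathcal D$ vanishing on $M$ is zero, so the extensions satisfy the defining relations.

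Twist this action by the automorphism of $\mathcal D$ that is $(-1)^n$ on $\mathcal D_n$. This fixes $f$ and the $t_j$, so it gives a new EK-module structure on $\tilde M$. It changes $e_j$ for $j\ne i$ at most by a sign. The new $e_i$ is obtained from (2) by replacing $v^{2k}$ by $-v^{2k}$:
$$f^kx\longmapsto\frac{(1+v^{-2k})(1-v^{2u_i(\nu)-2k})}{1-v^{-2}}\,f^{k-1}x\qquad(x\in M^0_\nu,\ k\in\mathbb Z).$$
Its kernel in weight $r_i\nu$ is $f^{u_i(\nu)}M^0_\nu$.

The vector $f^{u_i(\mu)}\phi_\mu$ is singular for the new action, so it generates a submodule with quotient $V(r_i\mu)$. On modules where $e_i$ is locally nilpotent, $\ker e_i\cong\operatorname{coker}f_i$ is an exact functor. Therefore $\eta_{r_i\mu}(r_i\nu)\le\eta_\mu(\nu)$. Equality follows by symmetry. ∎

## 4. One fixed vertex

Let $I=I_0=\{i\}$ and $\lambda_i=u\ge0$, and drop the index $i$. The algebra $A_k(u)=R_{k\alpha}$ is generated by the nil-Hecke algebra $NH_k$ and $\tau_0=x_1^{u-1}(s_0-1)$. The two-parameter Poincaré polynomial of $W_k$ is
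$$\prod_{j=0}^{k-1}(1+t+\dots+t^j)(1+t't^j),$$
where $t'$ counts occurrences of $s_0$. Taking $t=v^{-2}$ and $t'=v^{2u-2}$ gives
$$\operatorname{gdim}A_k(u)=(1-v^2)^{-k}\kappa_0\cdots\kappa_{k-1}. \tag{10}$$

**Lemma 10.** If $u=0$ or $k<u$, then $A_k(u)$ has one simple module $L_k$. Otherwise it has two, $L_k^\pm$. All are self-dual of graded dimension $g_k$, and for $k>0$ their restrictions have simple socle. For $k\ge u$,
$$\bar FL_k^\pm=v^{u-1-2k}L_{k+1}^\pm,$$
with the signs omitted if $u=0$. The classes of the projective covers are
$$p_k=f^{\{k\}}\phi_0,\qquad p_k^\pm=\tfrac12\big(f^{\{k\}}\phi_0\pm f^{\{k-u\}}\psi\big), \tag{11}$$
where $\psi=p_u^+-p_u^-$ is singular.

*Proof.* **The case $k\le u$.** The unique graded simple $NH_k$-module is the coinvariant algebra, of graded dimension $[k]!$. So $\operatorname{gdim}L_b=n_b[k]!$ with $n_b\in\mathbb N[v^{\pm1}]$ bar-invariant. The lowest term of (10) is $v^{-k(k-1)}$, doubled if $k=u\geq1$. By (6), the $n_b$ are constants with $\sum n_b^2=1$, respectively $2$. This gives the number of simple modules and their dimensions. Their $\Bbbk[x]$-socles are one-dimensional, so their restrictions have simple socle.

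**The case $k\ge u$.** We use induction on $k$. Let $n=1$ if $u=0$, and $n=2$ otherwise. For a simple $A_k(u)$-module $L$, the module $\bar FL$ has graded dimension $\kappa_kg_k=v^{u-1-2k}g_{k+1}$. Since $\kappa_k\in1+v^{-1}\mathbb N[v^{-1}]$, its component of top degree is a line in $1\otimes L$. This line generates $\bar FL$, so $\bar FL$ has a simple head.

Every simple $A_{k+1}(u)$-module is such a head. So there are at most $n$ of them, and their graded dimensions are monic of degree at most $D=\deg g_{k+1}$. The lowest term of (10) for $k+1$ is $nv^{-2D}$. By (6), there are exactly $n$ simple modules, all with graded dimension of degree $D$. Every composition factor of $\bar FL$ therefore meets its one-dimensional top degree. So $\bar FL$ is simple. Frobenius reciprocity gives the assertion about socles.

**Self-duality.** Only the case $k\ge u\ge1$ needs proof. By (6), the lowest homogeneous component $\Lambda$ of $A_k(u)$ maps isomorphically onto that of $\operatorname{End}L_k^+\oplus\operatorname{End}L_k^-$, which is a sum of two lines. If duality exchanged $L_k^+$ and $L_k^-$, then $\omega$ would have trace $0$ on $\Lambda$.

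By the Poincaré polynomial, $\Lambda$ has a basis $\tau_w,\tau_{w'}$, where $w$ and $w'$ contain $k-u$ and $k-u+1$ letters $s_0$. Inversion preserves both the degree and this number, so $w$ and $w'$ equal their inverses. By (5), $\omega$ is unitriangular on $\Lambda$ and has trace $2$. Hence both modules are self-dual, and (3) holds for this quiver.

**Projectives.** Decomposing the regular module gives $f^{\{k\}}\phi_0=p_k$, respectively $p_k^++p_k^-$.

Let $u\ge1$. The substitution $s_0\mapsto-s_0$ defines an automorphism $\iota$ of $A_k(u)$ which fixes $NH_k$ and sends $\tau_0$ to $-\tau_0-2x_1^{u-1}$. The modules $L_u^\pm$ are simple over $NH_u$. If $\iota$ preserved their classes, Schur's lemma would force it to act trivially on the semisimple quotient of $A_u(u)$, hence on $\Lambda$. But $\iota(\tau_{w'})=-\tau_{w'}+$ lower terms. So $\iota$ exchanges $p_u^+$ and $p_u^-$. It commutes with $e$ and fixes $p_{u-1}$, so $e\psi=0$.

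For $k\ge u$, (3) gives $ep_{k+1}^\pm=v^{u-1-2k}p_k^\pm$. In particular $e$ is injective in weights above $u\alpha$. Since $u_i(u\alpha)=-u$, (2) gives $ef^{\{k+1-u\}}\psi=v^{u-1-2k}f^{\{k-u\}}\psi$. By induction, $p_k^+-p_k^-=f^{\{k-u\}}\psi$. ∎

## 5. Strings: proofs of Theorems 2 and 3(a)

Return to an arbitrary quiver and fix $i$. Let $N=L_{b_0}$ have weight $\nu$ of height $m$, and suppose $E_iN=0$. Put $\Delta_k=F_i^kN$ and $y_r=x_{m+r}$. If $i\in I_0$, put $u=u_i(\nu)$ and $A_k=A_k(u)$.

If $i\notin I_0$, put $A_k=NH_k$. This algebra has one simple module, whose restriction has simple socle, and $p_k=f^{\{k\}}\phi_0$. In this case the argument below is the familiar highest derivative argument [Kl, Ch. 5].

**Proposition 11.** If $i\in I_0$, then $u\ge0$. In all cases $\operatorname{End}(\Delta_k)^{\mathrm{op}}\cong A_k$, compatibly with $k\mapsto k+1$. Moreover $E_i^k\Delta_k=N\otimes A_k$ and $E_i^{k+1}\Delta_k=0$.

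*Proof.* Lemma 7 gives
$$[E_i^k\Delta_k]=(1-v^2)^{-k}\kappa_0\cdots\kappa_{k-1}[N],$$
so $E_i^{k+1}\Delta_k=0$. The graded dimension of $\operatorname{End}\Delta_k=\operatorname{Hom}(N,E_i^k\Delta_k)$ is at most this multiplicity, with equality only if $E_i^k\Delta_k$ is semisimple. By (10), it suffices to show that $u\ge0$ and to construct a faithful right action of $A_k$ on $\Delta_k$.

The algebra $NH_k$ acts by right multiplication on the last $k$ letters. It acts faithfully because $\Delta_k$ is free over $\Bbbk[y_1,\dots,y_k]$. This settles the case $i\notin I_0$. Assume $i\in I_0$.

*Step 1: an action after localization.* For large $n$, all $\beta_l^{2n}s_l$ lie in $R$. Multiply them along the reduced expression of the sign change $\sigma$ of $y_1$. This gives
$$\varphi=g(y_1)\,\sigma1_{*i}\in R,\qquad g(y)=y^{2n}\prod_{l\le m}(y^2-x_l^2)^{2n}.$$
The element $\varphi$ commutes with $R_\nu$, so it acts on $\Delta_k$ from the right. The coefficients of $g$ are central in $R_\nu$, and those of positive degree kill $N$. Thus $g(y_r)$ acts as a power of $y_r$.

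After inverting the nonzero elements of $\Bbbk[y]^{W_k}$, the operator $s=\varphi\,g(y_1)^{-1}$ and $NH_k$ define a right action of $\Bbbk(y_1,\dots,y_k)\rtimes W_k$ on the localization of $\Delta_k$, with $s_0$ acting as $s$. This algebra is simple, so the action is faithful.

*Step 2: the case $k=1$.* Put $a=u-1$ and $y=y_1$. Since $E_iN=0$, Lemma 7 gives
$$0\to N[y]\to E_i\Delta_1\to v^{2a}N[y]\to0.$$
The sum of the left and right actions of $y$ maps $E_i\Delta_1$ into the submodule $N[y]$ and is injective on that submodule. Together with the quotient map, it embeds $E_i\Delta_1$ in a sum of shifts of $N$. So the sequence splits over $R_\nu$. Consequently $\mathcal E=\operatorname{End}(\Delta_1)^{\mathrm{op}}$ has a $\Bbbk[y]$-basis $1,\tau$ with $\deg\tau=2a$. In particular $\mathcal E\cap\Bbbk[y^{\pm1}]=\Bbbk[y]$.

Expand $\varphi$ in this basis. Its $\tau$-coefficient is nonzero, because $\varphi$ anticommutes with $y$. By homogeneity we may rescale $\tau$ so that $\tau=y^a(s-\xi)$ with $\xi\in\Bbbk$.

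If $a\ge0$, add a multiple of $y^a$ to make $\xi=1$. Suppose $a<0$. Then $\xi\ne0$, since otherwise $\tau^2=\pm y^{2a}\in\mathcal E$. Now $y\tau+\tau y=-2\xi y^{a+1}$ forces $a=-1$. Then $\tau^2=(\xi^2-1)y^{-2}$ forces $\xi=\pm1$. Replacing $(s,\tau)$ by $(\xi s,\xi\tau)$ preserves the relations of $W_k$ and makes $\xi=1$. Thus in all cases
$$u\ge0,\qquad \tau=y^{u-1}(s-1).$$

*Step 3.* Apply $F_i^{k-1}$ to $\tau$. Clearing denominators shows that the resulting endomorphism of $\Delta_k$ is $y_1^{u-1}(s-1)$. By Step 1, this endomorphism and $NH_k$ generate a copy of $A_k(u)$. ∎

### Strings

Let $\mathcal C_k$ be the category of graded modules $M$ of weight $\nu+k\alpha_i$ such that $E_i^kM$ is a direct sum of shifts of $N$. It contains $\Delta_k$ and is closed under subquotients. The functor
$$H=\operatorname{Hom}(\Delta_k,-)=\operatorname{Hom}(N,E_i^k-)$$
is exact on $\mathcal C_k$, so $\Delta_k$ is projective there. Hence $H$ gives a bijection from the simple quotients of $\Delta_k$ to the simple $A_k$-modules, and kills the other simple objects of $\mathcal C_k$.

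Call the set of simple quotients of all the $\Delta_k$ the *$i$-string of $N$*. Each $L_b$ lies in exactly one $i$-string, at position $k=\varepsilon_i(b)$. Indeed, take a simple submodule $N\subset E_i^kL_b$. Adjunction gives $\Delta_k\twoheadrightarrow L_b$, and then $E_i^kL_b=N\otimes H(L_b)$. This also shows that $H$ respects the normalization of gradings.

For $L$ and $L'$ at positions $k$ and $k+1$ of the string, we have $E_iL'\in\mathcal C_k$, $F_iL\in\mathcal C_{k+1}$, and
$$H(E_iL')=EH(L'),\qquad H(F_iL)=FH(L). \tag{12}$$
The first formula is immediate. For the second, Lemma 7 and induction on $k$ show that
$$E_i^kM=0\ \Longrightarrow\ E_i^{k+1}F_iM=0. \tag{13}$$
The kernel of $\Delta_k\otimes_{A_k}H(L)\twoheadrightarrow L$ is killed by $E_i^k$. By (13),
$$H(F_iL)=H(\Delta_{k+1}\otimes_{A_k}H(L))=A_{k+1}\otimes_{A_k}H(L).$$

**Proof of Theorem 2(a).** Let $L'$ be at position $k+1$. If $L''$ is a simple submodule of $E_iL'$, then $L'$ is a quotient of $F_iL''$. So $H(L'')\ne0$ by (13). Thus $H$ maps the socle of $E_iL'$ to a semisimple submodule of $EH(L')$ of the same length. By Lemma 10 this length is one, and the arrows in a string are those of the one-vertex case. Frobenius reciprocity gives the heads.

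By Lemma 10, two arrows leave $b$ exactly when $i\in I_0$ and $\varepsilon_i(b)=u-1$. The value of $u_i$ at the weight of $b$ is $u-2\varepsilon_i(b)$, which gives the stated criterion. ∎

**Proof of (3) and Theorem 3(a).** We show by induction on height that each $L=L_b$ is self-dual. Choose $i$ with $k=\varepsilon_i(b)>0$. The bottom $N$ of its string is self-dual by induction. So $L^\flat$ lies in the same string, and $H(L^\flat)=H(L)^*$ as vector spaces. On this space $NH_k$ acts by transposition.

Suppose $i\in I_0$. By Step 2, the endomorphism $\tau$ sends $1\otimes n$ to $\gamma\rho\otimes n+\sum_jy^j\otimes a_jn$, for some $\gamma\in\Bbbk$ and $a_j\in\operatorname{End}_\Bbbk N$. Hence, on $E_i^kL=N\otimes H(L)$, the generator $\tau_0\in A_k$ satisfies
$$1\otimes\tau_0=\gamma\rho+\sum_ja_j\otimes y_1^j.$$
Taking the partial trace over $N$ gives
$$(\dim N)\,\tau_0=\gamma\operatorname{tr}_N(\rho)+\sum_j\operatorname{tr}(a_j)\,y_1^j.$$
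The same formula holds for $L^\flat$. Since $\omega(\rho)=\rho$, the generator $\tau_0$ also acts on $H(L)^*$ by transposition. Therefore $H(L^\flat)=H(L)^\flat\cong H(L)$ by Lemma 10, and $L^\flat\cong L$.

This proves (3). By (7), the $P_b$ are bar-invariant and almost orthonormal. Suppose $x\in K_{\mathcal A}$ is bar-invariant and $(x,x)\in1+v\mathcal O$. Its coordinates are bar-invariant elements of $\mathcal A\cap\mathcal O$, hence integers, and their squares sum to $1$. So $x=\pm P_b$. Finally,
$$(P_b,f_{i_m}\cdots f_{i_1}\phi_0)=(1-v^2)^m\operatorname{gdim}1_{\mathbf i}P_b$$
determines the sign. ∎

Let $K^{\ge k}$ be the span of the $P_b$ with $\varepsilon_i(b)\ge k$. For $\varepsilon_i(b)=k$, let $S_b$ be the orthogonal projection of $P_b$ to $(K^{\ge k+1})^\perp$. Almost orthonormality gives $S_b\equiv P_b$ modulo $v\mathcal L$. So the $S_b$ form an $\mathcal O$-basis of $\mathcal L$.

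**Lemma 12.** The $S_b$ belonging to one $i$-string span a subspace stable under $e_i$ and $f_i$. These operators act on the $S_b$ as they act on the one-vertex basis $p_k,p_k^\pm$.

*Proof.* By (3) and (13), $f_iK^{\ge k}\subset K^{\ge k+1}$ and $e_iK^{\ge k}\subset K^{\ge k-1}$. Put $K^{(k)}=K^{\ge k}\cap(K^{\ge k+1})^\perp$. By adjointness, $f_i$ and $e_i$ map $K^{(k)}$ to $K^{(k+1)}$ and $K^{(k-1)}$. Their matrices in the basis $S_b$ therefore consist of the entries of (3) with $\varepsilon_i(b')=\varepsilon_i(b)+1$. By (12) and the exactness of $H$, these entries vanish between different strings and equal the one-vertex entries within a string. ∎

Theorem 2(b) follows from Lemma 12 and (11). We record two more consequences.

**(S1)** For $i\in I_0$, the character of $\ker e_i\subset K$ is $r_i$-invariant. Indeed, a string with bottom weight $\nu$ contributes one vector of weight $\nu$ and, if $u>0$, one of weight $\nu+u\alpha_i=r_i\nu$.

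**(S2)** If $i\notin I_0$, or if $u_i(\mu)\ge0$, then $f_iK\cap K_\mu=K_\mu^{\ge1}$. Indeed, a string has two elements only at positions $k\ge u\ge1$, where $u_i=u-2k<0$.

## 6. Proofs of Theorems 1 and 3(b)

The next lemma is modelled on the double use of the Langlands classification in [EM]. The absolute value of an eigenvalue is replaced by an arbitrary odd function on $I$, which is still available at roots of unity.

**Lemma 13.** If $\nu$ is not supported on $I_0$, then $K_{\mathcal A,\nu}$ is spanned by the images of lower weight spaces of $K_{\mathcal A}$ under the divided powers $f_j^n/[n]!$, $n\ge1$.

*Proof.* Choose $\zeta:I\to\{0,\pm1\}$ with $\zeta\circ\theta=-\zeta$ and $\zeta^{-1}(0)=I_0$. Extend it additively to words. The *words of $M$* are the $\mathbf i$ with $1_{\mathbf i}M\ne0$. Let $\pi(M)$ be the lexicographic maximum of $(\zeta(\mathbf j),-|\mathbf j|)$ over all suffixes $\mathbf j$ of words of $M$.

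Let $L$ be simple with $\pi(L)=(a,-n)$ and $a>0$. Let $1_\pi$ be the sum of the idempotents of words whose last $n$ letters have $\zeta$-sum $a$. Choose a simple submodule $L'\otimes L''\subset1_\pi L$ for the parabolic subalgebra of type $B_{m-n}\times A_{n-1}$. By maximality, each suffix of a word of $L'$ has $\zeta\le0$, and each nonempty prefix of a word of $L''$ has $\zeta>0$.

Consider the induced module $M=\bigoplus_w\tau_w\otimes(L'\otimes L'')$, where $w$ runs over the signed permutations with
$$0<w(1)<\dots<w(m-n),\qquad w(m-n+1)<\dots<w(m).$$
A suffix of $w(\mathbf i'\mathbf i'')$ consists of a suffix of $\mathbf i'$, a suffix of $\mathbf i''$, and $\theta$ of a disjoint prefix of $\mathbf i''$. Its $\zeta$-sum is therefore at most $a$, and equality requires it to contain all of $\mathbf i''$. If in addition it has length $n$, then $w=1$.

Thus $1_\pi M=L'\otimes L''$. This space is simple over the parabolic subalgebra and generates $M$. Hence $L$ is the unique simple quotient of $M$. In particular $1_\pi L=L'\otimes L''$ is simple and determines $L$.

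Let $P$ be induced from the projective cover of $L'\otimes L''$. The multiplicity of $P_b$ in $P$ is computed by $[1_\pi L_b:L'\otimes L'']$. It vanishes unless $\pi(L_b)\ge\pi(L)$. If equality holds, it vanishes unless $L_b=L$. So $P$ is the projective cover of $L$ plus projectives with larger $\pi$.

By the Khovanov–Lauda theorem recalled in Section 2, $[P]$ lies in the required span. Descending induction on $\pi$ shows that the span contains every $P_b$ for which $\pi(L_b)$ has positive first entry. Every word of weight $\nu$ has a suffix with $\zeta\ne0$. So each $b$ is covered by $\zeta$ or by $-\zeta$. ∎

**Proof of Theorem 1.** The form on $K$ is anisotropic by almost orthonormality. So $K$ is an orthogonal direct sum $\bigoplus V(\mu)^{\oplus n_\mu}$, where $n_\mu$ is the codimension of $\sum_jf_jK$ in weight $\mu$. By Lemma 13, $n_\mu=0$ unless $\mu$ is supported on $I_0$. For such $\mu$, the number $n_\mu$ depends only on the subquiver $I_0$. We may therefore assume $I=I_0$.

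By (S1) and Lemma 9, for all $i$ and $\nu$,
$$\sum_\mu n_\mu\eta_\mu(\nu)=\sum_\mu n_\mu\eta_\mu(r_i\nu)=\sum_\mu n_{r_i\mu}\,\eta_\mu(\nu).$$
We have $\eta_\mu(\mu)=1$, and $\eta_\mu$ is supported on $\mu+Q^+$. All terms are nonnegative, so only $\mu\in Q^+$ occur on the right. Induction on height gives $n_{r_i\mu}=n_\mu$.

Suppose $n_\mu\ne0$, with $\mu$ of minimal height in its orbit. Then $u_i(\mu)\ge0$ for all $i$. If $\mu\ne0$, each $b\in B_\mu$ has some $\varepsilon_i(b)>0$, so (S2) gives $n_\mu=0$. Hence $\mu=0$. Since $n_0=1$, the theorem follows. ∎

**Proof of Theorem 3(b).** Let $\nu=\sum_{i\in I_0}k_i\alpha_i$. Distinct fixed vertices are not adjacent, so $\tau_l=s_l$ on distinct neighbouring letters. Use these invertible crossings to identify all words of weight $\nu$, keeping equal letters in order. The remaining generators become those of the factors of $\bigotimes_iA_{k_i}(\lambda_i)$. Thus $R_\nu$ is a matrix algebra over this tensor product, compatibly with the $E_i$ and $F_i$.

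The part of $K$ supported on $I_0$ is therefore the tensor product of the one-vertex modules, with the product basis. Let $\phi_S$ have factor $\psi$ for $i\in S$ and factor $\phi_0$ otherwise. It is singular and bar-invariant, and has the stated weight and norm. By (11), the product basis consists of the vectors (4). Lemma 13 and induction on height finish the proof. ∎

**Corollary 14.** If $p^4,q_0^2,q_1^2\ne1$, the formal characters of the simple $H_m$-modules are linearly independent.

*Proof.* Here $\lambda$ vanishes on $I_0$. By Theorem 3(b), each $P_b$ is a combination of the classes $[R1_{\mathbf i}]$ with coefficients regular at $v=1$. Pair with a module $M$ and set $v=1$. This expresses each composition multiplicity of $M$ as a linear function of the numbers $\dim1_{\mathbf i}M$. ∎

## 7. Proof of Theorem 4

We follow the pattern of Kac's proof of the character formula [Kac, §10.4]. Let $\Pi_i$ be the part of $\Pi$ coming from roots supported on $\{i,\theta i\}$. With $z_i=z^{\alpha_i}$, it equals $1-z_i$, $(1-z_i)^2$ or $(1-z_i)^2(1-z_i^2)$, according as $(\alpha_i,\alpha_i)=4$, $2$ or $1$.

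**Lemma 15.** The series $\Pi_i\operatorname{ch}K$ is $r_i$-invariant if $i\in I_0$, and $r_i$-anti-invariant otherwise.

*Proof.* The first case is (S1). Suppose $j=\theta i\ne i$. We first show that, for $b\in B_\nu$,
$$\varepsilon_i(b)=0\ \Longrightarrow\ d_i(\nu)+\varepsilon_j(b)\ge0. \tag{14}$$
Let $(P_b^\vee)$ be the basis dual to $(P_b)$ under the form, and put $x=P_b^\vee$. Then $x\equiv P_b$ modulo $v\mathcal L$, and $e_ix=0$ by (S2).

The vector $x$ is an $\mathcal O$-combination of the vectors $S_{b'}$ for the vertex $j$ with $\varepsilon_j(b')\le\varepsilon_j(b)$. By Lemma 12, $f_jx\in v^{-\varepsilon_j(b)}\mathcal L$. Likewise $f_ix\in\mathcal L$. On the other hand, (1) gives $(f_ix,f_jx)=v^{d_i(\nu)}(x,x)$. This proves (14).

Next suppose that $I=\{i,j\}$, and put $d=d_i(0)\ge0$. Then $K=V(0)$ by Theorem 1. By Lemma 8 and (9),
$$\Pi_i\operatorname{ch}K=1-a\,z_i^{u_i(0)}$$
for some integer $a$. By (S2), the difference $\delta_n=\dim K_{n\alpha_i}-\dim K_{(n-1)\alpha_i}$ counts the $b\in B_{n\alpha_i}$ with $\varepsilon_i(b)=0$. We apply (14) to such $b$.

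- If $(\alpha_i,\alpha_i)=2$, then $2n-d\le\varepsilon_j(b)\le n$. So $\delta_n=0$ for $n>d$.
- If $(\alpha_i,\alpha_i)=1$, then $n-\varepsilon_j(b)\le d$. So the $j$-string of $b$ starts in height at most $d$. There are finitely many such strings, and therefore $\delta_n$ is bounded.

In either case this forces $a=1$.

For general $I$, decompose $K$ orthogonally into irreducible modules for $e_i,e_j,f_i,f_j$. By (S2), their generators lie in the span of the $P_b^\vee$ with $\varepsilon_i(b)=\varepsilon_j(b)=0$. By (14), their weights $\nu$ satisfy $d_i(\nu)\ge0$. Each summand is thus a translate of the module just considered, for the two-vertex quiver with $\lambda_i=d_i(\nu)$ and $\lambda_j=0$. It contributes $z^\nu-z^{r_i\nu}$ to $\Pi_i\operatorname{ch}K$. ∎

The linear part of $r_i$ is induced by the longest element of the Weyl group of $\{i,\theta i\}$. This element permutes the positive roots not supported on $\{i,\theta i\}$, preserving multiplicities. So it fixes $\Pi/\Pi_i$. Writing $\Pi\operatorname{ch}K=\sum\chi_\nu z^\nu$, Lemma 15 gives
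$$\chi_{r_i\nu}=\chi_\nu\quad(i\in I_0),\qquad \chi_{r_i\nu}=-\chi_\nu\quad(i\notin I_0).$$
By Theorem 1 and Lemma 8, $\chi_\nu\ne0$ implies $\nu\in Q^+$ and $c(\nu)=0$.

Take such a weight $\nu=\sum\nu_i\alpha_i$ of minimal height in its orbit, so that all $u_i(\nu)\ge0$. The definition of $c$ gives
$$0=4c(\nu)=\sum_{i\in I/\theta}\nu_i\,(\alpha_i,\alpha_i)\,\big(u_i(0)+u_i(\nu)\big).$$
We have $u_i(0)=\lambda_i$ for fixed $i$, and $u_i(0)\ge1$ otherwise. So every $i$ in the support of $\nu$ is fixed and satisfies $\lambda_i=u_i(\nu)=0$. These vertices are pairwise nonadjacent, so $u_i(\nu)=-2\nu_i$. Hence $\nu=0$. Since $\chi_0=1$, the sign $\operatorname{sgn}$ is well defined and Theorem 4 follows. ∎
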